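# Parabolic equations with memory: kernel-independent weighted estimates and the sharp structure of $a^{11}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove unique solvability in weighted mixed-norm Sobolev spaces for parabolic equations, in divergence and non-divergence form, with an arbitrary singular completely monotone memory kernel. The coefficients may be merely measurable in $(t,x_1)$, provided that $a^{11}$ is locally close in mean to a product $\beta(t)\sigma(x_1)$. The smallness threshold and the constant in the scale-invariant estimate do not depend on the kernel. This extends the main theorems of Dong and Kim for the Caputo derivative, where $a^{11}$ must be close to a function of one variable. We also show that the product cannot be replaced by any non-separable way of combining a function of $t$ with a function of $x_1$.

## 1. Introduction

### 1.1. Previous results

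For the Caputo derivative $\partial_t^\alpha$, $0<\alpha<1$, the most general result on rough coefficients known to us is due to Dong and Kim [10, Theorems 2.8 and 2.9], building on [8, 9]. It gives solvability in $L_p(w_1;L_q(w_2))$ with Muckenhoupt weights. On every small cylinder $(t_0-r^{2/\alpha},t_0)\times B_r(x_0)$ it requires that

- each $a^{ij}$ with $(i,j)\ne(1,1)$ is close in mean to a function of $(t,x_1)$;
- $a^{11}$ is close in mean either to a function of $t$ alone or to a function of $x_1$ alone.

The smallness threshold and the constants depend on $\alpha$.

Dong and Ryu [12] recently treated translation-invariant nonlocal spatial operators. Their constants stay bounded as $\alpha\to1$, but depend on a lower bound for $\alpha$. For time-independent operators, other memory kernels are covered by abstract Volterra theory [19].

For the ordinary time derivative, Krylov [15] and Dong and Li [11] showed that a general measurable $a^{11}(t,x_1)$ is not admissible. By [11], the estimate can fail for every $p\neq2$.

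### 1.2. Setting

**The time derivative.** Functions are extended by zero to $t<0$, and $*$ denotes convolution in time. Put
$$\partial^\phi u=\partial_t(k_0u+k*u),\qquad \phi(z)=k_0z+z\int_0^\infty e^{-zt}k(t)\,dt .$$
We call $\phi$ *admissible* if $k_0\ge0$, $k\in L_{1,\rm loc}([0,\infty))$ is completely monotone, $k(\infty)=0$, and either $k_0>0$ or $k(0+)=\infty$. Equivalently, $\phi$ is an unbounded complete Bernstein function with $\phi(0+)=0$.

Examples are $z^\alpha$ for $0<\alpha\le1$ (which gives $\partial_t^\alpha$), sums of such powers, $\int_0^1z^\alpha d\alpha$, $(z+1)^\alpha-1$, and $\log(1+z)$.

The spatial scale attached to a time length $\tau$ is
$$r(\tau)=\phi(1/\tau)^{-1/2}.$$
This is an increasing bijection of $(0,\infty)$, and $r(2\tau)\le\sqrt2\,r(\tau)$ by concavity of $\phi$.

**The equation.** A Borel matrix field $a$ on $\mathbb R^{d+1}$ is *$\delta$-elliptic* if $a\xi\cdot\xi\ge\delta|\xi|^2$ and $|a\xi|\le\delta^{-1}|\xi|$. We treat both forms together, using an index $m$:
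$$L_au=D_i(a^{ij}D_ju)\quad(m=1),\qquad L_au=a^{ij}D_{ij}u\quad(m=2).$$
With $\mathcal P_a=\partial^\phi-L_a$, consider
$$\mathcal P_au-\operatorname{div}(\tilde bu)-b\cdot Du-cu=f+\operatorname{div}g\quad\text{in }(0,T)\times\mathbb R^d.\tag{1}$$
Here $|\tilde b|,|b|,|c|\le K_0$. When $m=2$, all divergence terms are absent.

**The spaces.** A *box* is a product of an interval and a cube. Let $1<p,q<\infty$, and let $E$ be one of the following spaces on $\mathbb R^{d+1}$:

- $L_p(w_1dt;L_q(w_2dx))$ or $L_q(w_2dx;L_p(w_1dt))$, where $[w_1]_{A_p},[w_2]_{A_q}\le K_1$;
- $L_p(w\,dx\,dt)$, where $w(t,x)$ satisfies the $A_p$ condition over all boxes with constant $K_1$.

Let $E_T=E_T^0$ be the restriction of $E$ to $(0,T)\times\mathbb R^d$. Let $E_T^{-1}=\{f+\operatorname{div}g:f,g\in E_T\}$, with the quotient norm. The solution space, with its natural norm, is
$$\mathcal W^m(E_T)=\{u:\ D^ju\in E_T\ (0\le j\le m),\ \partial^\phi u\in E_T^{m-2}\}.$$
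Here $\partial^\phi u$ is a distribution on $(-\infty,T)\times\mathbb R^d$. This encodes the zero initial condition exactly as in [10].

**The coefficients.** We give two alternative hypotheses, with $R_0\in(0,\infty]$. Write $x=(x_1,x')$. For a box $P$, let $\operatorname{osc}(P)$ be the average over $(t,x),(s,y)\in P$ of
$$|a(t,x)-a(t,x_1,y')|+\left|\log\frac{a^{11}(t,x)\,a^{11}(s,y)}{a^{11}(t,y)\,a^{11}(s,x)}\right|.$$

> **O$(\gamma,R_0)$.** We have $\operatorname{osc}(I\times C)\le\gamma$ whenever $\operatorname{diam}C=r(|I|)\le R_0$.

Call $\bar a$ *$\delta$-layered* if it is $\delta$-elliptic and, for some unit vector $\mathbf n$ and positive Borel functions $\beta,\sigma$,
$$\bar a=\bar a(t,x\cdot\mathbf n),\qquad \bar a\,\mathbf n\cdot\mathbf n=\beta(t)\,\sigma(x\cdot\mathbf n).$$

> **H$(\gamma,R_0)$.** For every $x_0$ and every interval $I$ with $r=r(|I|)\le R_0$, there is a $\delta$-layered $\bar a$ such that
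> $$\frac1{|I|r^d}\int_I\int_{\mathbb R^d}|a-\bar a|\,e^{-|x-x_0|/r}\,dx\,dt\le\gamma .$$

### 1.3. Results

**Theorem 1.** There is $\gamma_0=\gamma_0(d,\delta,p,q,K_1)>0$ with the following property. Let $\phi$ be admissible, let $T<\infty$, and let $a$ be $\delta$-elliptic and satisfy O$(\gamma_0,R_0)$ or H$(\gamma_0,R_0)$.

(i) For all $f,g\in E_T$, equation (1) has a unique solution $u\in\mathcal W^m(E_T)$, and
$$\|u\|_{\mathcal W^m(E_T)}\le N\big(\|f\|_{E_T}+\|g\|_{E_T}\big).\tag{2}$$
The constant depends only on $d,\delta,p,q,K_0,K_1,R_0$ and an upper bound for $T/\tau_*$. Here $r(\tau_*)=R_*$, and $R_*>0$ depends only on $d,\delta,p,q,K_0,K_1,R_0$.

(ii) If $\tilde b=b=0$, $c=0$ and $R:=r(T)\le R_0/2$, then
$$\sum_{j=0}^mR^{j-m}\|D^ju\|_{E_T}\le N\big\||g|+R^{2-m}|f|\big\|_{E_T},\tag{3}$$
where $N=N(d,\delta,p,q,K_1)$ is independent of $\phi$ and $T$.

For $\phi(z)=z^\alpha$, the hypothesis of [10] with threshold $\gamma$ implies O$(N(d,\delta)\gamma,R_0)$. Indeed, the logarithmic term vanishes on functions of $t$ alone and on functions of $x_1$ alone. So Theorem 1 contains both main theorems of [10]. It goes further in four ways.

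1. **Coefficients.** The entry $a^{11}$ may be rough in $t$ and $x_1$ at the same place and scale. For example, $a=\beta(t)\sigma(x_1)\mathrm{Id}$ has $\operatorname{osc}=0$, whereas the hypothesis of [10] fails for small $\gamma$ whenever $\beta,\sigma$ are two-valued and not a.e. constant. Under H, the rough direction may also vary with position and scale, as in [14] for elliptic equations.
2. **Kernels.** Every admissible $\phi$ is allowed, with no scaling condition.
3. **Constants.** The threshold $\gamma_0$ and the constant in (3) are independent of $\phi$. In particular, they are uniform over all $\alpha\in(0,1]$.
4. **Spaces.** Both orders of integration are allowed, and so are non-product weights.

The product structure is sharp.

**Theorem 2.** Let $c_{11},c_{12},c_{21},c_{22}>0$ satisfy $c_{11}c_{22}\ne c_{12}c_{21}$. There is $p_*<\infty$, depending only on these numbers, with the following property. For every $p>p_*$, $d\geq1$, $T>0$ and admissible $\phi$, there are Borel maps $y,z:\mathbb R\to\{1,2\}$ such that, for
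$$a=\operatorname{diag}(c_{y(t)z(x_1)},1,\dots,1),\qquad E=L_p,$$
no estimate
$$\|D^mu\|_{E_T}\le N\big(\|\mathcal P_au\|_{E_T^{m-2}}+\|u\|_{E_T}\big),\qquad u\in C_c^\infty((0,T)\times\mathbb R^d),$$
holds, either for $m=1$ or for $m=2$.

Consequently, for a Borel function $F:\mathbb R^2\to[\delta,\delta^{-1}]$, the coefficients $a^{11}=F(y(t),z(x_1))$ admit an $L_p$ theory for all $p$ and all Borel $y,z$ **if and only if** $F(y,z)=F_1(y)F_2(z)$. Indeed, any other $F$ has a nonzero $2\times2$ minor. For instance, sums $\beta(t)+\sigma(x_1)$ are not admissible in general.

### 1.4. Method

Section 3 transfers the unweighted estimate from $\partial_t$ to $\partial^\phi$ by sampling the coefficients along a random walk. Averaging random equations to preserve constants is in the spirit of Krylov and Priola [16].

Section 4 introduces the weights and the perturbation of the coefficients together. It uses a good-$\lambda$ argument of the type in [2, 4, 18]. The key input is the pointwise commutator bound (15), obtained by optimizing over a scale as in Hedberg [13].

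Section 6 combines a staircase construction, as in [1, 11], with Bourgain's separation of frequencies [3].

## 2. Preliminaries

Let $M_t$ and $M_x$ be the uncentered maximal operators over intervals and cubes, and put $\mathcal M=M_tM_x$. Then $\mathcal MF$ dominates the average of $|F|$ over any box containing the point. The operators $M_t$, $M_x$ and $\mathcal M$ are bounded on $E$. This follows from Muckenhoupt's theorem and, for mixed norms, extrapolation in the outer variable. See [5] for these and other standard facts on weights.

The restrictions of functions in $\mathcal T=C_c^\infty((0,\infty)\times\mathbb R^d)$ are dense in $\mathcal W^m(E_T)$. To see this, convolve with a mollifier supported in $\{\varepsilon<t<2\varepsilon,\ |x|<\varepsilon\}$ and then cut off in $x$. The convolution commutes with $\partial^\phi$ and is dominated by $N\mathcal M$. It therefore suffices to prove a priori estimates for $u\in\mathcal T$.

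We often rescale. The function $\ell^{-m}u(\tau t,\ell x)$ solves an equation with the admissible symbol $\ell^2\phi(z/\tau)$ and the data $g$, $\ell^{2-m}f$, evaluated at $(\tau t,\ell x)$.

### 2.1. The kernel

Let $\nu=-k'$. For $u\in\mathcal T$ and smooth $\eta=\eta(t)$,
$$\partial^\phi u=k_0u_t+\int_0^\infty\big(u(t)-u(t-s)\big)\nu(s)\,ds,$$
$$[\partial^\phi,\eta]u=k_0\eta'u+\int_0^\infty\big(\eta(t)-\eta(t-s)\big)u(t-s)\nu(s)\,ds.\tag{4}$$
The function $1/\phi$ is a Stieltjes function [17, Theorem 7.3] and vanishes at infinity. It is therefore the Laplace transform of a completely monotone function $l$. It follows that
$$k_0l+k*l=1,\qquad u=l*\partial^\phi u,\qquad \int_0^Tl\le e\,r(T)^2.\tag{5}$$

**Lemma 3.** Let $\phi(1)=1$. Put $\rho=1_{(0,1)}$ and $l_1=l-\rho*l$. Let $\mu$ be the measure $\min(s,1)\nu(s)\,ds$ plus an atom of mass $k_0$ at $0$. There is an absolute constant $N$ such that, for $F\ge0$,
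$$\mu*F\le NM_tF\ \text{ a.e.},\qquad \mu*(|l_1|+\rho)*F(t)\le N\sup_{L\ge1}\frac1L\int_{t-L}^tF .$$

*Proof.* Since $\phi(1)=1$, we have $\|\mu\|=k_0+\int_0^1k\le e$ and $\int_0^1l\le e$. Since $\nu$ is nonincreasing, $s\nu(s)\le2k(s/2)$. The density of $\mu$ is thus bounded by
$$2k(s/2)1_{s<1}+\nu(\max(s,1)).$$
This function is nonincreasing and has integral at most $N$, which gives the first inequality.

For the second, (5) and monotonicity give $k_0l\le1$, $l(s)\int_0^sk\le1$ and $k(s)\int_0^sl\le1$. Also $\int_0^ss'\nu(s')\,ds'\le\int_0^sk$. Splitting the convolution at $t/2$, we get
$$\mu*l(t)\le1+l(t/2)\int_0^{t/2}k+2k(t/4)\int_0^{t/2}l\le6 .$$
Hence $\mu*(|l_1|+\rho)\le12+e$.

For $s\ge2$ we have $|l_1(s)|\le l_2(s):=l(s-1)-l(s)$. The function $l_2$ is nonincreasing because $l$ is convex. Moreover $l_2(2)\le e$ and $\int_2^\infty l_2\le e$. In particular $\|l_1\|_{L_1}\le5e$. For $t\ge4$, splitting again at $t/2$ gives
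$$\mu*(|l_1|+\rho)(t)\le e\,l_2(t/2)+(5e+1)\nu(t/2).$$
So this kernel has a nonincreasing majorant whose supremum and integral are at most $N$. Summing over $(0,1)$ and the intervals $(2^j,2^{j+1})$, $j\geq0$, finishes the proof. ∎

### 2.2. Lower derivatives

Let $u_\varepsilon$ denote mollification in $x$ at scale $\varepsilon$, using a fixed even nonnegative mollifier supported in $B_1$. It reproduces affine functions. Taylor's formula and the Poincaré inequality therefore give
$$|D^j(u-u_\varepsilon)|\le N\varepsilon^{m-j}M_xD^mu\qquad(j<m),\tag{6}$$
$$|u_\varepsilon-u_1|(t,x)\le N\varepsilon^{-d}\int_{B_1(x)}|D^mu(t,y)|\,dy\qquad(\varepsilon\le1).\tag{7}$$

Suppose $u\in\mathcal T$ and $\mathcal P_au=f+\operatorname{div}g$ in $(0,T)\times\mathbb R^d$. With $R=r(T)$, set
$$h=(|g|+R^{2-m}|f|)1_{(0,T)},\qquad G=|D^mu|1_{(0,T)}+h .$$
The equation gives $|D^j\partial^\phi u_R|\le NR^{m-2-j}M_xG$. Write $u=(u-u_R)+l*\partial^\phi u_R$. By (5), (6) and the monotonicity of $l$,
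$$\sum_{j=0}^mR^{j-m}|D^ju|\le N(d,\delta)\,\mathcal MG\quad\text{a.e. in }(0,T)\times\mathbb R^d.\tag{8}$$
Thus (3) follows once we know $\|D^mu\|\le N\|h\|$.

### 2.3. The Laplacian

If (2) holds for $\partial^\phi-\Delta$, then this operator maps $\mathcal W^m(E_T)$ onto $E_T^{m-2}$.

Indeed, its range is closed, so it suffices to solve the equation for $f\in\mathcal T$. On $\operatorname{Re}z\ge1$ we have $\operatorname{Re}\phi(z)\ge\phi(1)$, and all derivatives of $\phi$ of positive order are bounded there. Divide the Fourier–Laplace transform of $f$ by $\phi(z)+|\xi|^2$. This produces a solution $u$ such that $e^{-t}u$ is a Schwartz function. It vanishes for $t\le0$ by the Paley–Wiener theorem, and so $u\in\mathcal W^m(E_T)$.

## 3. Transference from the ordinary time derivative

Put $X_1=W_p^m(\mathbb R^d)$ and $X_0=W_p^{m-2}(\mathbb R^d)$. We use one known result on parabolic equations.

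**Theorem A** ([7] for $m=1$, [6] for $m=2$). Let $1<p<\infty$, and let $a=a(s,x_1)$ be $\delta$-elliptic with $a^{11}=a^{11}(x_1)$. For $S<\infty$ and $F\in L_p(0,S;X_0)$, the problem
$$V'-L_aV+V=F,\qquad V(0)=0$$
has a unique solution in $L_p(0,S;X_1)\cap W_p^1(0,S;X_0)$. It satisfies $\|V\|_{L_p(X_1)}\le N(d,\delta,p)\|F\|_{L_p(X_0)}$.

In the cited results the zeroth-order constant is large. It can be taken equal to $1$ here, because this class of coefficients is dilation invariant. The Cauchy problem is obtained by extending $F$ by zero to $s<0$.

**Proposition 4.** Let $a$ be $\delta$-layered and $E=L_p$. Then (3) holds with $N=N(d,\delta,p)$, and $\mathcal P_a:\mathcal W^m(E_T)\to E_T^{m-2}$ is an isomorphism.

*Proof.* Rotate so that $\mathbf n$ is the first coordinate vector. Normalize $\sigma(0)=1$, so that $\delta\le\beta\le\delta^{-1}$. Define
$$A(t)=\beta(t)-L_{a(t,\cdot)}:X_1\to X_0 .$$
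Let $s\mapsto t(s)$ be any step function. The time change $s\mapsto\int_0^s\beta(t(s'))\,ds'$ reduces the problem $V'+A(t(s))V=F$, $V(0)=0$, to Theorem A. So this problem is uniquely solvable, and
$$\|V\|_{L_p(0,S;X_1)}\le N_0\|F\|_{L_p(0,S;X_0)},\qquad N_0=N_0(d,\delta,p).\tag{9}$$
We claim that, with the same constant,
$$\|u\|_{L_p(0,T;X_1)}\le N_0\|\partial^\phi u+Au\|_{L_p(0,T;X_0)},\qquad u\in\mathcal T.\tag{10}$$
Averaging $a$ and $\beta$ in $t$ over a fine partition preserves the hypotheses and approximates $Au$ in $L_p(0,T;X_0)$. In proving (10) we may therefore assume that $A$ is a step function.

*Step 1: the implicit Euler scheme.* Let $\Lambda>0$, $t_1,\dots,t_n\in\mathbb R$ and $F_1,\dots,F_n\in X_0$. We show that the system
$$v_0=0,\qquad(\Lambda+A(t_j))v_j=\Lambda v_{j-1}+F_j$$
has a unique solution in $X_1^n$, and that
$$\sum_j\|v_j\|_{X_1}^p\le N_0^p\sum_j\|F_j\|_{X_0}^p.\tag{11}$$

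Let $\xi_j$ be independent exponential random variables of mean $1/\Lambda$, and put $s_j=\xi_1+\dots+\xi_j$, $s_0=0$. Let $V$ solve $V'+A(t_j)V=F_j$ on each $(s_{j-1},s_j)$, with $V(0)=0$. By (9), $V$ depends continuously on the $\xi_j$, and the expectations below exist.

By uniqueness, $V(s_{j-1}+s)=Z_j(s)$ for $0\le s\le\xi_j$, where the function $Z_j$ depends only on $\xi_1,\dots,\xi_{j-1}$. Hence
$$v_j:=\Lambda\,\mathbb E\int_{s_{j-1}}^{s_j}V\,ds=\int_0^\infty\Lambda e^{-\Lambda s}\,\mathbb EZ_j(s)\,ds=\mathbb EV(s_j).$$
Integrating the equation over $(s_{j-1},s_j)$ and taking expectations shows that $(v_j)$ solves the system. Jensen's inequality and (9) give
$$\sum_j\|v_j\|_{X_1}^p\le\Lambda\,\mathbb E\int_0^{s_n}\|V\|_{X_1}^p\,ds\le N_0^p\,\Lambda\,\mathbb E\sum_j\xi_j\|F_j\|_{X_0}^p ,$$
which is (11).

For uniqueness, suppose $(\Lambda+A(t))v=0$. Then $V=(e^{\Lambda s}-1)v$ solves $V'+A(t)V=\Lambda v$. Letting $S\to\infty$ in (9) forces $v=0$. In particular, $\Lambda+A(t)$ is invertible.

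*Step 2: sampling along a random walk.* Let $\pi$ be a probability measure on $[0,\infty)$, and put $F=\Lambda(u-\pi*u)+Au$. For $1\le j\le n$ and $t<T$,
$$(\Lambda+A)\frac jnu=\Lambda\,\pi*\frac{j-1}nu+F_j,\qquad F_j:=\Big(\frac jnF+\frac\Lambda n\,\pi*u\Big)1_{(0,T)} .$$
For $y\in[0,\infty)^n$ define $v_0=0$ and
$$v_j(t,y)=(\Lambda+A(t))^{-1}\big(\Lambda v_{j-1}(t-y_j,y)+F_j(t)\big).$$
The function $v_j(t,\cdot)$ depends only on $y_1,\dots,y_j$. By induction,
$$\frac jn\,u(t)=\int v_j(t,y)\,\pi^{\otimes n}(dy)\qquad(t<T).$$

For fixed $t$ and $y$, put $t_j=t+y_1+\dots+y_j$. The sequence $v_j(t_j,y)$ solves the system of Step 1 with data $F_j(t_j)$. Integrate (11) in $t\in\mathbb R$ and in $y$. Translation invariance and Jensen's inequality give
$$\sum_j(j/n)^p\|u\|_{L_p(0,T;X_1)}^p\le N_0^p\sum_j\|F_j\|_{L_p(0,T;X_0)}^p .$$
Dividing by $n$ and letting $n\to\infty$, we obtain $\|u\|_{L_p(0,T;X_1)}\le N_0\|F\|_{L_p(0,T;X_0)}$.

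Now let $\Lambda\pi$ be the measure $\nu(s)1_{s>\varepsilon}\,ds$ plus an atom of mass $k_0/\varepsilon$ at $\varepsilon$. Then $\Lambda(u-\pi*u)\to\partial^\phi u$ in $L_p$ as $\varepsilon\to0$. This proves (10).

*Step 3: conclusion.* Since $N_0$ does not depend on $\phi$, we may rescale (10) in $x$. For every $\ell>0$ this gives
$$\|D^mu\|_p\le N\big(\|g\|_p+\ell^{2-m}\|f\|_p+\ell^{-m}\|u\|_p\big).$$
Take $\ell$ to be a large multiple of $R$. By (8), the last term is then a small multiple of $\|D^mu\|_p+\|h\|_p$, and (3) follows.

Finally, join $a$ to $\beta\sigma\,\mathrm{Id}$ linearly, and then to $\mathrm{Id}$ through $(\beta\sigma)^s\,\mathrm{Id}$. This path is continuous in $L_\infty$ and consists of $\delta$-layered matrices. Solvability follows from §2.3 and the method of continuity. ∎

## 4. Weights and perturbation

Let $\mathcal A(K)$ be the class of positive locally integrable $W$ on $\mathbb R^{d+1}$ with $\mathcal MW\le KW$ a.e. It is preserved by translations, by separate dilations in $t$ and $x$, and by truncation from above. For $0\le\theta\le1$ and every box $P$,
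$$|P|\,(\operatorname*{ess\,inf}_PW)^\theta\le W^\theta(P)\le K|P|\,(\operatorname*{ess\,inf}_PW)^\theta,\tag{12}$$
where $W^\theta(P)=\int_PW^\theta$. In particular, $W^\theta$ is doubling on boxes. It is also uniformly $A_1$ in each variable, so $\mathcal M$ is bounded on $L_p(W^\theta)$ for $p>1$.

Let $\mathrm S(\theta)$ denote the following statement:

> For all $p\in(1,\infty)$ and $K\geq1$, estimate (3) holds in $L_p(W^\theta)$ with $N=N(d,\delta,p,K,\theta)$, for all $W\in\mathcal A(K)$, all $\delta$-layered $a$, all admissible $\phi$ and all $T$.

Proposition 4 gives $\mathrm S(0)$. Set $\varsigma=\sqrt{(d+1)/(d+2)}$.

**Proposition 5.** Suppose $\mathrm S(\theta)$ holds for some $\theta\in[0,1)$, and define $\theta'$ by $1-\theta'=\varsigma(1-\theta)$. For all $p\in(1,\infty)$ and $K\geq1$ there are $\gamma,N>0$, depending only on $d,\delta,p,K,\theta$, with the following property. Estimate (3) holds in $L_p(W^{\theta'})$ whenever $W\in\mathcal A(K)$ and the $\delta$-elliptic matrix $a$ satisfies H$(\gamma,2r(T))$. In particular, $\mathrm S(\theta')$ holds.

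*Proof.* By truncation and monotone convergence, assume that $W$ is bounded. Write $w=W^\theta$ and $w'=W^{\theta'}$. Let $u\in\mathcal T$, and let $h,G$ be as in §2.2, with $h\in L_p(w')$. Fix exponents
$$\max(1,\varsigma p)<p_0<p_1<p,\qquad p_2=p_0/\varsigma^2 .$$
Then $\varsigma p_2>p$.

**Step 1: dyadic boxes.** For $n\ge0$ let $\tau_n=2^{-n}T$ and $r_n=r(2\tau_n)$. Let $\ell_n$ be the least integer power of $2$ with $\ell_n\ge r_n$. Then $\ell_n/\ell_{n+1}\in\{1,2\}$ and $\ell_n\to0$.

A *dyadic box* of generation $n$ is $Q=(t_0-\tau_n,t_0]\times C$, where the first factor is a dyadic subinterval of $(0,T]$ and $C$ is a dyadic cube of side $\ell_n$. For $j\ge0$, let $Q_j$ be the open concentric box of duration $4\tau_n$ and side $2^{j+2}\ell_n$. If $n\geq1$, then $Q_0$ contains the parent of $Q$. For $X\in\mathbb R^{d+1}$ define
$$\mathcal NF(X)=\sup_{j\ge0}\ \sup_{Q:\,X\in Q_j}\Big(\frac{2^{-j}}{w'(Q_j)}\int_{Q_j}|F|^{p_1}w'\Big)^{1/p_1}.$$

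Fix $j$. If two boxes $Q_j$ meet, the one of later generation lies in the triple of the other. By Vitali's argument, the corresponding $w'$-maximal operator is of weak type $(1,1)$, uniformly in $j$. Interpolating and summing in $j$, we see that $\mathcal N$ is bounded on $L_p(w')$.

Put $G^*=\mathcal N\mathcal MG$ and $h^*=\mathcal Nh$. The function $G^*$ is lower semicontinuous, and $G^*\ge|D^mu|$ in $(0,T)\times\mathbb R^d$.

**Step 2: a local decomposition.** We claim that on each dyadic box $Q$ we have $|D^mu|\le U_1+U_2$, where
$$\begin{aligned}\Big(\frac1{w(Q)}\int_QU_1^{p_2}w\Big)^{1/p_2}&\le N\inf_{Q_0}G^*,\\ \Big(\frac1{w(Q)}\int_QU_2^{p_0}w\Big)^{1/p_0}&\le N\inf_{Q_0}\,(h^*+\gamma^{\varepsilon_0}G^*).\end{aligned}\tag{13}$$
Here $\varepsilon_0>0$ depends only on $d,\delta,p,K,\theta$, and $U_1=0$ if $Q$ has generation $0$.

*(a) Normalization.* Let $I=(t_0-2\tau_n,t_0)$, and let $x_0$ be the center of $C$. Since $r(|I|)=r_n\le2R$, hypothesis H provides a layered matrix $\bar a$ for $I$ and $x_0$.

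Translate and rescale so that $I=(0,1)$, $x_0=0$ and $r_n=1$. Then $\phi(1)=1$, $Q=(\frac12,1]\times C$, and the new data satisfy $|f|+|g|\le2h$. The function $u$ may now be nonzero for negative times, but it vanishes in the far past. Multiply $W$ by a constant so that $\operatorname{ess\,inf}_QW=1$.

Let $X\in Q_0$ and $0<s\le p_1$. On $Q_j$ we have $w\le(\operatorname{ess\,inf}_{Q_j}W)^{\theta-\theta'}w'$. So (12) and Hölder's inequality give $\int_{Q_j}|F|^sw\le K2^j|Q_j|\,\mathcal NF(X)^s$. Summing in $j$, we obtain for every $\kappa>0$
$$\int_0^1\!\!\int_{\mathbb R^d}|F|^se^{-\kappa|x|}w\le N_\kappa\,\mathcal NF(X)^s,\qquad \int_0^1\!\!\int_{\mathbb R^d}e^{-\kappa|x|}(1+W)\le N_\kappa .\tag{14}$$

*(b) The commutator.* Write $\langle x\rangle=(1+|x|^2)^{1/2}$, and put
$$A=\operatorname*{ess\,inf}_{Q_0}\mathcal MG\le\inf_{Q_0}G^*,\qquad\Gamma(t,x)=\int_{B_1(x)}G(t,y)\,dy .$$
We may assume $A>0$, since otherwise $G=0$. For $t\in(0,1)$ and $L\ge1$, the sets $(t-L,t)\times B_1(x)$ and $Q_0$ lie in a common box of measure at most $NL\langle x\rangle^d$. Hence
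$$\sup_{L\ge1}\frac1L\int_{t-L}^t\Gamma(s,x)\,ds\le N\langle x\rangle^dA .$$
For $0<\varepsilon\le1$ and a.e. $t<1$, the equation and (7) give
$$|\partial^\phi u_\varepsilon|+|u_\varepsilon-u_1|\le N\varepsilon^{-d-1}\Gamma .$$
Let $\bar u=\rho*u_1$. On $(0,1)\times\mathbb R^d$ we then have
$$|D^m\bar u|+|\partial^\phi\bar u|\le N\langle x\rangle^dA .$$

Fix a smooth $\eta(t)\in[0,1]$ equal to $0$ for $t\le\frac14$ and to $1$ for $t\ge\frac12$. Put $\mathcal C=[\partial^\phi,\eta](u-\bar u)$. By (4), $|\mathcal C|\le N\mu*|u-\bar u|$. By (5),
$$u-\bar u=(u-u_\varepsilon)+l_1*\partial^\phi u_\varepsilon+\rho*(u_\varepsilon-u_1).$$
Apply (6) and Lemma 3. Almost everywhere in $(0,1)\times\mathbb R^d$, for all $\varepsilon\in(0,1]$,
$$|\mathcal C|\le N\varepsilon\,\mathcal MG+N\varepsilon^{-d-1}\langle x\rangle^dA .$$
At each point choose $\varepsilon=\min\{1,(A/\mathcal MG)^{1/(d+2)}\}$. This yields
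$$|\mathcal C|\le N\langle x\rangle^d\Big(A+A^{1-\varsigma^2}(\mathcal MG)^{\varsigma^2}\Big).\tag{15}$$
The exponent $\varsigma^2<1$ gives a gain of integrability that does not depend on $\phi$.

*(c) A localized estimate for $\bar a$.* Put $\psi=e^{-\kappa\langle x\rangle}$ and $[F]_s=\|\psi F\|_{L_s((0,1)\times\mathbb R^d;\,w)}$. Let $s\in\{p_0,p_2\}$. Let $v$ belong to the unweighted space $\mathcal W^m(L_{p_2})$ over $(0,1)$, and suppose $\mathcal P_{\bar a}v=F+\operatorname{div}H$.

By Hölder's inequality and the boundedness of $w$, we have $\psi v\in\mathcal W^m(L_s(w))$. Apply $\mathrm S(\theta)$ to $\psi v$. The terms containing derivatives of $\psi$ contribute at most $N\kappa([v]_s+[Dv]_s+[H]_s)$. We fix $\kappa\in(0,1)$ small enough to absorb them, and obtain
$$[D^mv]_s\le N\big([F]_s+[H]_s\big).\tag{16}$$

*(d) The two pieces.* The functions $\mathcal C$, $\partial^\phi\bar u$ and $D^m\bar u$ are bounded and compactly supported in $x$. By Proposition 4 there is $v_1\in\mathcal W^m(L_{p_2})$ over $(0,1)$ with
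$$\mathcal P_{\bar a}v_1=\mathcal C-\eta\,\mathcal P_{\bar a}\bar u .$$
Since $\varsigma^2p_2=p_0$, estimates (14), (15), (16) and the bound on $\bar u$ give
$$[D^mv_1]_{p_2}+[D^m\bar u]_{p_2}\le NG^*(X)\qquad(X\in Q_0).$$

The function $v_2=\eta(u-\bar u)-v_1$ satisfies $\mathcal P_{\bar a}v_2=\eta\,\mathcal P_{\bar a}u$. By (16),
$$[D^mv_2]_{p_0}\le N[h]_{p_0}+N\big[|a-\bar a|\,G\big]_{p_0}.$$
Let $\iota=\min(\kappa/2,1-\theta)$. Hölder's inequality, H and (14) give
$$\int_0^1\!\!\int|a-\bar a|^\iota e^{-\kappa|x|}w\le\gamma^\iota\Big(\int_0^1\!\!\int e^{-\kappa|x|/2}\,W^{\theta/(1-\iota)}\Big)^{1-\iota}\le N\gamma^\iota .$$
Since $a-\bar a$ is bounded, the same bound holds for its higher powers. Hölder's inequality with exponent $p_1/p_0$ and (14) now yield
$$[D^mv_2]_{p_0}\le N\big(h^*(X)+\gamma^{\varepsilon_0}G^*(X)\big),\qquad\varepsilon_0=\iota\,(1/p_0-1/p_1).$$

On $Q$ we have $u=(\bar u+v_1)+v_2$, and both $\psi$ and $w(Q)$ are comparable to $1$. So (13) holds with $U_1=|D^m(\bar u+v_1)|$ and $U_2=|D^mv_2|$.

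If $Q$ has generation $0$, then $u$ vanishes for $t\le\frac12$. The estimate for $v_2$ then applies to $u$ itself, and we take $U_1=0$.

**Step 3: level sets.** For $\lambda>0$, $B\ge1$ and $\varepsilon\in(0,1)$, let
$$Z=\{X\in(0,T)\times\mathbb R^d:\ |D^mu|>B\lambda,\ h^*+\gamma^{\varepsilon_0}G^*\le\varepsilon\lambda\}.$$
The maximal dyadic boxes contained in the open set $\{G^*>\lambda\}$ are disjoint and cover $Z$. Let $Q$ be one that meets $Z$. Either $Q$ has generation $0$, or $\inf_{Q_0}G^*\le\lambda$ by maximality. In both cases (13) and Chebyshev's inequality give
$$w(Z\cap Q)\le N(B^{-p_2}+\varepsilon^{p_0})\,w(Q).$$
Since $w'=w^\varsigma W^{1-\varsigma}$, Hölder's inequality and (12) give
$$w'(Z\cap Q)\le w(Z\cap Q)^\varsigma\,W(Q)^{1-\varsigma}\le N(B^{-p_2}+\varepsilon^{p_0})^\varsigma\,w'(Q).$$
Sum over $Q$ and integrate against $p\lambda^{p-1}d\lambda$. With norms in $L_p(w')$, we get
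$$\|D^mu\,1_{(0,T)}\|^p\le NB^p\Big((B^{-p_2}+\varepsilon^{p_0})^\varsigma+\varepsilon^{-p}\gamma^{p\varepsilon_0}\Big)\|G\|^p+NB^p\varepsilon^{-p}\|h\|^p .$$
Recall that $\varsigma p_2>p$. Choose $B$ large, then $\varepsilon$ small, then $\gamma$ small. The finite norm of $D^mu$ on the right can then be absorbed, and (8) gives (3). ∎

Starting from $\mathrm S(0)$ and iterating, we obtain the conclusion of Proposition 5 for every exponent $\theta_n=1-\varsigma^n$, $n\ge1$.

## 5. Proof of Theorem 1

### 5.1. Hypothesis O implies hypothesis H

Assume O$(\gamma,R_0)$, and normalize $|I|=r=1$, $x_0=0$. Tile $\mathbb R^d$ by cubes of diameter $\frac12$, and let $C_M=(-M,M)^d$ be a union of tiles.

The logarithmic term in $\operatorname{osc}$, averaged over $t,s\in I$, is a pseudometric in $(x,y)$. Its average over a pair of equal or adjacent tiles is at most $4^d\gamma$. By the triangle inequality along chains of tiles, its average over $C_M\times C_M$ is at most $NM\gamma$. The first term in $\operatorname{osc}$, averaged over $t$ and over $x_1$ in one slab of tiles, is a pseudometric in $(x',y')$, and the same argument applies. Thus $\operatorname{osc}(I\times C_M)\le NM\gamma$.

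Define the following averages:

- $\tilde a(t,x_1)$ is the average of $a(t,x_1,y')$ over $y'\in(-M,M)^{d-1}$;
- $\log\beta(t)$ is the average of $\log a^{11}(t,y)$ over $y\in C_M$;
- $\log\sigma(x_1)$ is the average of $\log\big(a^{11}(s,x_1,y')/\beta(s)\big)$ over $s\in I$ and $y'\in(-M,M)^{d-1}$.

The mean of $|a-\tilde a|+|\log a^{11}-\log(\beta\sigma)|$ over $I\times C_M$ is at most $N\operatorname{osc}(I\times C_M)$. The matrix $\bar a=\beta\sigma\,\tilde a/\tilde a^{11}$ is $\delta^5$-layered, and
$$\int_I\int_{\mathbb R^d}|a-\bar a|\,e^{-|x|}\,dx\,dt\le N(d,\delta)\big(M^{d+1}\gamma+e^{-M/2}\big).$$
This is as small as we wish if $M$ is large and then $\gamma$ is small. After replacing $\delta$ by $\delta^5$, it suffices to prove the theorem under H.

### 5.2. Estimate (3)

We use the Rubio de Francia algorithm. By openness of the Muckenhoupt classes, there is $s>1$ such that $\{F:|F|^{1/s}\in E\}$ is again a space of the type listed in §1.2. Its Köthe dual $Y$ is of the same type. So is $Y_\theta=\{F:|F|^\theta\in Y\}$, if $\theta=\theta_n$ with $n$ large. Let $B$ bound the norm of $\mathcal M$ on $Y_\theta$. All these choices depend only on $d,p,q,K_1$.

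For $0<\varphi\in Y$, set
$$W=\sum_{j\ge0}(2B)^{-j}\mathcal M^j(\varphi^{1/\theta}).$$
Then $W\in\mathcal A(2B)$, $\varphi\le W^\theta$ and $\|W^\theta\|_Y\le2\|\varphi\|_Y$. By Section 4, there is $\gamma_1=\gamma_1(d,\delta,p,q,K_1)$ such that, under H$(\gamma_1,2r(T))$,
$$\int_0^T\!\!\int|D^mu|^s\varphi\le N\int h^sW^\theta\le N\|h\|_E^s\,\|\varphi\|_Y .$$
Take the supremum over $\|\varphi\|_Y\le1$ and use (8). This proves (3).

### 5.3. Estimate (2)

Assume H$(\gamma_1,R_0)$. If $R=r(T)\le\min(1,R_0/2)$, moving the lower-order terms to the right increases $h$ by at most
$$2K_0R\sum_jR^{j-m}|D^ju|.$$
This is absorbed in (3) when $R\le R_*$, for a sufficiently small $R_*$. The norm of $\partial^\phi u$ is bounded using the equation. Thus (2) holds on every time interval of length at most $\tau_*$.

Suppose that (2) is known on $(0,S)$, where $\tau_*\le S<T$. Take a smooth $\eta$ with $\eta=0$ for $t\le S-\tau_*/4$, $\eta=1$ for $t\ge S$, and $|\eta'|\le N/\tau_*$. Formula (4) involves only the values of $u$ before time $S$. Lemma 3, after rescaling, gives
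$$|[\partial^\phi,\eta]u|\le NR_*^{-2}M_t(u1_{t<S}).$$
Apply the short-time estimate to $\eta u$ on $(S-\tau_*/2,\min\{T,S+\tau_*/2\})$. This extends (2) to the end of that interval. At most $2T/\tau_*$ steps prove (2), and uniqueness follows.

### 5.4. Existence

The segment from $a$ to $\mathrm{Id}$ need not preserve the product structure, so we first mollify $a$ in $x$. We check H for $a_\varepsilon$, using a constant $M$ to be chosen.

- If $r\le\varepsilon/M$, compare $a_\varepsilon$ with the layered matrix $a_\varepsilon(t,x_0)$. Since $|Da_\varepsilon|\le N/\varepsilon$, the integral in H is at most $N_1/M$, where $N_1=N_1(d,\delta)$.
- If $\varepsilon/M<r\le R_0$, compare $a_\varepsilon$ with $\bar a_\varepsilon$, which is again $\delta$-layered. The integral is at most $e^M\gamma_0$.

Choose $M=N_1/\gamma_1$ and $\gamma_0=e^{-M}\gamma_1$. Then every $a_\varepsilon$ satisfies H$(\gamma_1,R_0)$.

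For fixed $\varepsilon$, the first comparison also shows that all the matrices $(1-s)\mathrm{Id}+sa_\varepsilon$, $0\le s\le1$, satisfy H$(\gamma_1,\varepsilon/M)$. Multiply the lower-order coefficients by $s$ as well. By §2.3, §5.3 and the method of continuity, equation (1) with $a_\varepsilon$ in place of $a$ has a solution $u^\varepsilon$.

By H$(\gamma_1,R_0)$, these solutions satisfy (2) uniformly in $\varepsilon$. The space $E_T$ is reflexive, and $a_\varepsilon\to a$ boundedly almost everywhere. A weak limit of a subsequence therefore solves (1). This proves Theorem 1. ∎

## 6. Proof of Theorem 2

After swapping the rows of $(c_{ij})$ if necessary, assume
$$\varrho:=\frac{c_{12}c_{21}}{c_{11}c_{22}}>1 .$$

### 6.1. A pair of martingales

Let $\varepsilon\in(0,1)$ and $n\in4\mathbb N$. Regard $\mathbb T^n$ as a probability space with coordinates $\theta_1,\dots,\theta_n$. Let $\chi_j$ be the indicator that $\theta_j$ lies in a fixed arc of probability $\varepsilon$, and put $\chi_{n+1}=\chi_{n+2}=0$.

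Let $(\iota_j)_{j\ge1}=(1,1,2,2,1,1,2,2,\dots)$. Put $Y=\iota_j$ for the first odd $j$ with $\chi_j=0$, and $Z=\iota_j$ for the first even $j$ with $\chi_j=0$. Thus $Y$ depends only on the odd coordinates and $Z$ only on the even ones. Set $\mathbf c=c_{YZ}$.

Let $B_j=\{\chi_1=\dots=\chi_j=1\}$, with $B_0=\mathbb T^n$, and let $S_j=B_{j-1}\setminus B_j$. On $B_n$ we have $\mathbf c=c_{11}$. On $S_j$, $\mathbf c$ coincides with a function $\mathbf c_j$ of $\theta_{j+1},\theta_{j+3},\dots$ only. With probability at least $1-\varepsilon$, this function equals $\bar c_j$, where
$$(\bar c_j)_{j\ge1}=(c_{11},c_{21},c_{22},c_{12},\dots)$$
has period four.

Put $\lambda_n=c_{11}$ and define backwards
$$\lambda_{j-1}=\frac{1-\varepsilon}{\mathbb E(1/\mathbf c_j)}+\varepsilon\lambda_j\quad(j\text{ odd}),\qquad\frac1{\lambda_{j-1}}=\frac{1-\varepsilon}{\mathbb E\,\mathbf c_j}+\frac\varepsilon{\lambda_j}\quad(j\text{ even}).$$
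All the $\lambda_j$ lie between the least and the greatest of the four given numbers. Hence $\lambda_j=\bar c_{j+1}+O(\varepsilon)$, uniformly in $j$ and $n$.

Define numbers $U_j=\lambda_jV_j$ by
$$V_0=1,\qquad V_j=V_{j-1}\ \ (j\text{ odd}),\qquad U_j=U_{j-1}\ \ (j\text{ even}).$$
Define functions $U,V$ on $\mathbb T^n$ by the identity $U=\mathbf cV$ together with
$$U=\frac{V_{j-1}}{\mathbb E(1/\mathbf c_j)}\ \text{ on }S_j\ (j\text{ odd}),\qquad V=\frac{U_{j-1}}{\mathbb E\,\mathbf c_j}\ \text{ on }S_j\ (j\text{ even}),\qquad V=V_n\ \text{ on }B_n .$$
Backward induction gives $\mathbb E[(U,V)\mid B_j]=(U_j,V_j)$.

In the coordinate filtration, the martingale differences of $V$ vanish at odd steps $j$. Indeed, $V$ has conditional mean $V_{j-1}$ on both $S_j$ and $B_j$. On each $S_i$ with $i<j$, it is either constant or a function of even coordinates only. In the same way, the martingale differences of $U$ vanish at even steps.

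Consequently, every nonzero frequency $\xi\in\mathbb Z^n$ in the Fourier series of $U$ has its last nonzero entry in an odd position. For $V$, that position is even.

For even $j$ we have $V_j=V_{j-1}\lambda_{j-1}/\lambda_j$. Therefore
$$\frac{V_{4i+4}}{V_{4i}}=\frac{c_{21}}{c_{22}}\cdot\frac{c_{12}}{c_{11}}+O(\varepsilon)=\varrho+O(\varepsilon).$$
Fix $\varepsilon$ so that these ratios are at least $\sqrt\varrho$. For $p>p_*:=8\log(1/\varepsilon)/\log\varrho$,
$$\|V\|_p^p\ge\varepsilon^n\varrho^{np/8}\to\infty\qquad(n\to\infty).$$
On the other hand, $(U-U_0)-\mathbf c(V-1)=\mathbf c-\lambda_0$ is uniformly bounded.

Taking Fejér means of $U-U_0$ and $V-1$, we obtain real trigonometric polynomials $\tilde U,\tilde V$. They have mean zero and the same restrictions on their frequencies. With $N$ independent of $n$, they satisfy
$$\|\tilde U-\mathbf c\tilde V\|_p\le N,\qquad\|\tilde V\|_p\to\infty\quad(n\to\infty).\tag{17}$$

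### 6.2. Realization by test functions

Choose disjoint open intervals $I_n\subset(0,T)$. For each $n$ take a real $\psi\in C_c^\infty(I_n\times I_n\times\mathbb R^{d-1})$ with $\|\psi\|_p=1$. Put
$$\Theta=(\omega_1t,\ \omega_2x_1,\ \omega_3t,\ \dots,\ \omega_nx_1).$$
The limits below are iterated: first $\omega_n\to\infty$, then $\omega_{n-1}\to\infty$, and so on.

For $\xi\in\mathbb Z^n$ with last nonzero entry $\xi_j$, set
$$u_\xi=\frac{\psi e^{i\xi\cdot\Theta}}{\phi(i\xi_j\omega_j)}\quad(j\text{ odd}),\qquad u_\xi=-\frac{\psi e^{i\xi\cdot\Theta}}{(\xi_j\omega_j)^2}\quad(j\text{ even}).$$
Bernstein's theorem gives $\phi(z)=k_0z+\int z(z+s)^{-1}\varpi(ds)$ for a positive measure $\varpi$. Hence $\operatorname{Re}\phi(i\omega)+\operatorname{Im}\phi(i\omega)\ge\phi(\omega)$ for $\omega>0$. In particular, $|\phi(i\omega)|\to\infty$ as $|\omega|\to\infty$.

By (4), for a fixed test function $\psi_0$ the difference
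$$\partial^\phi(\psi_0e^{i\omega t})-\phi(i\omega)\psi_0e^{i\omega t}$$
is bounded uniformly in $\omega$, and it has fixed compact support in $x$. So the following limits hold in $L_p((0,T)\times\mathbb R^d)$.

- For odd $j$: $\partial^\phi u_\xi-\psi e^{i\xi\cdot\Theta}\to0$ and $D_{11}u_\xi\to0$.
- For even $j$: $D_{11}u_\xi-\psi e^{i\xi\cdot\Theta}\to0$ and $\partial^\phi u_\xi\to0$.
- In both cases: $u_\xi$, $Du_\xi$ and $\Delta_{x'}u_\xi$ tend to $0$.

Let $u^{(n)}$ be the sum of the $u_\xi$, each multiplied by the Fourier coefficient of $\tilde U+\tilde V$ at $\xi$. This is a real test function, and
$$\partial^\phi u^{(n)}-\psi\,\tilde U(\Theta)\to0,\qquad D_{11}u^{(n)}-\psi\,\tilde V(\Theta)\to0 .$$

For every Riemann integrable $F$ on $\mathbb T^n$ we have $\int|\psi|^pF(\Theta)\to\mathbb EF$. For characters this is the Riemann–Lebesgue lemma. The general case follows by approximating $F$ from above and below by trigonometric polynomials. By (17), we can therefore fix the frequencies for each $n$ so that
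$$\|u^{(n)}\|_p+\|Du^{(n)}\|_p+\big\|\partial^\phi u^{(n)}-\mathbf c(\Theta)D_{11}u^{(n)}-\Delta_{x'}u^{(n)}\big\|_p\le N,$$
while $\|D_{11}u^{(n)}\|_p\to\infty$ as $n\to\infty$.

The function $Y(\Theta)$ depends only on $t$, and $Z(\Theta)$ only on $x_1$. Use them to define $y(t)$ and $z(x_1)$ on $I_n$, and put $y=z=1$ outside $\bigcup_nI_n$. Then $a^{11}=\mathbf c(\Theta)$ on the support of $u^{(n)}$, so the estimate fails for $m=2$.

For $m=1$, the functions $v^{(n)}=D_1u^{(n)}$ satisfy
$$\partial^\phi v^{(n)}-D_i(a^{ij}D_jv^{(n)})=D_1\big(\partial^\phi u^{(n)}-a^{ij}D_{ij}u^{(n)}\big).$$
The right-hand sides are bounded in $E_T^{-1}$ and the $v^{(n)}$ are bounded in $L_p$, but $\|D_1v^{(n)}\|_p\to\infty$. This proves Theorem 2. ∎
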